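\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{convention}{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cat}{\mathscr{C}}
\newcommand{\ci}{\mathfrak{c}}
\newcommand{\de}{\mathfrak{d}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\La}{\Lambda}
\newcommand{\hc}{\mathbin{\nabla}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\wt}{\operatorname{wt}}
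\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ex}{\mathrm{ex}}

\title[Exchange matrices of $\ii$-boxes]{A short proof of the theorem on\\ exchange matrices of $\ii$-boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kashiwara and Kim attached a matrix to every maximal commuting family of $\ii$-boxes. They proved that it is the exchange matrix of the family in the Grothendieck rings of certain categories of modules over quiver Hecke algebras and quantum affine algebras, and that each of its columns is realized by a short exact sequence. We give a short proof of this theorem in full generality, non-symmetric quiver Hecke algebras included. The entries of the matrix are intersection numbers of chords, and this determines its behavior under box moves. All the exact sequences then come from one argument on extremal degrees of R-matrices, in which $\ii$-boxes play no role.
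\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The generators of a cluster algebra \cite{FZ02} are produced from an initial seed by mutations, and each mutation is prescribed by one column of an exchange matrix. Following Hernandez and Leclerc \cite{HL10}, one looks for monoidal categories whose Grothendieck rings are cluster algebras and in which mutations come from short exact sequences. Two main sources of such categories are quiver Hecke algebras \cite{KKKO18} and quantum affine algebras \cite{KKOP24a}.

In both cases the category $\cat$ is attached to a sequence $\ii=(i_s)_{a\le s\le b}$ of Dynkin indices. It contains a real simple module $M[x,y]$ for each \emph{$\ii$-box}, that is, for each interval $[x,y]$ with $i_x=i_y$. A combinatorial condition on two boxes guarantees that their modules commute, and a maximal commuting family $\F$ of boxes gives a cluster of the Grothendieck ring $K(\cat)$. The exchange matrix of this cluster was left undetermined in \cite{KKOP24a}.

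Kashiwara and Kim \cite{KK} defined an explicit matrix $\tB(\F)$ and proved that it is this exchange matrix. They also proved that the mutation at each exchangeable box is realized by a short exact sequence, and that the new module is real and commutes with the rest of the family. Their proof distinguishes six configurations around a box. For each of them it lists the adjacent arrows and then constructs the new module.

\medskip
In this paper we prove the same theorem (Theorem~\ref{thm:main}) without this classification. The proof rests on two observations.

The first is a closed formula for $\tB(\F)$. Each box of $\F$ has an effective end $z$. Draw a chord from $z$ to the effective end of the next larger box of the same color. Then each entry of $\tB(\F)$ is a Cartan integer times the intersection number of two chords (Proposition~\ref{prop:formula}). Thus $\tB(\F)$ is, up to the symmetrizer, the Gram matrix of a bilinear form that does not depend on $\F$. A box move changes at most three basis vectors, and this change is a mutation.

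The second is that the new modules need not be constructed (Proposition~\ref{prop:key}). Let $[M]\,\xi=[M^+]+[M^-]$ be an exchange relation, and expand $\xi$ in the basis of simple modules. The terms $L$ for which the degree $\La(M,L)$ of the R-matrix is largest cannot cancel after multiplication by $[M]$. So there is only one such term, and $M^-$ is the head of $M\otimes L$. A bound on $\La(M,L)+\La(L,M)$ then forces $M^+$ to be the socle and leaves no room for other composition factors.

We quote general properties of R-matrices, the commutation relations and T-systems of the modules $M[x,y]$, and the initial seed that defines the cluster structure. They are stated in \S\S\ref{subsec:R}--\ref{subsec:boxes}, and they are also the starting point of \cite{KK}. We use none of the results proved in \cite{KK}. Nor do we use the fact that cluster monomials are classes of simple modules.

\medskip
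The closest work on the matrix is that of Contu, Qin and Wei \cite{CQW25}. They identify $\tB(\F)$ with the matrix of a signed word \cite{BFZ05} and apply the known rule for flips of signed words \cite{SW21}; see also \cite{HJKP26,LLM26}. Earlier, Contu \cite{Con24} expressed the exchange matrix as a product of three matrices by means of additive categorification. Our Gram matrix is an elementary counterpart of his formula, and viewing mutation as a change of basis goes back to \cite{FG09}. The results of \cite{CQW25,Con24} concern the matrix. To obtain the exact sequences from them, one needs in addition a categorification theorem, such as those of \cite{KKKO18,KKOP24a} for symmetric quiver Hecke algebras and quantum affine algebras. Categorification in non-symmetric type is taken up in the recent preprint \cite{PB26}, which is not used here.

Our second observation builds on the inequalities of \cite[Theorem 4.1.1]{KKKO18}. Extremal terms are also used to study simple modules in \cite{Qin17,KK19}. The last step of Proposition~\ref{prop:key} adapts a count of composition factors from \cite{KK}.

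\medskip
Section~\ref{sec:comb} describes maximal commuting families by total orders. Section~\ref{sec:matrix} gives the closed formula and its behavior under box moves. Section~\ref{sec:cat} recalls the categories and proves the theorem.

\begin{convention}
Intervals consist of integers, and $[x,y]$ is empty if $x>y$. We put $[t]_+=\max(t,0)$ and $\sgn(0)=0$. The head of a module $X$ is denoted by $\hd(X)$.
\end{convention}

\section{Combinatorics of $\ii$-boxes}\label{sec:comb}

\subsection{Admissible orders}
Fix a finite interval $[a,b]$ and a sequence $\ii=(i_s)_{s\in[a,b]}$ in a set $I$. We call $i_s$ the \emph{color} of the position $s$. Let $s_+$ (resp.\ $s_-$) be the nearest position of the same color to the right (resp.\ left) of $s$. If there is none, put $s_+=\infty$ (resp.\ $s_-=-\infty$).

An \emph{$\ii$-box}, or simply a \emph{box}, is a non-empty interval $[x,y]\subset[a,b]$ with $i_x=i_y$. Its color is $i_x$. It is \emph{frozen} if $x_-=-\infty$ and $y_+=\infty$, and \emph{exchangeable} otherwise. Two boxes $[x,y]$ and $[x',y']$ \emph{commute} if
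\[
x_-<x'\le y'<y_+\qquad\text{or}\qquad x'_-<x\le y<y'_+ .
\]
For an interval $J\subset[a,b]$ and $j\in I$, let $J^{(j)}$ be the largest box of color $j$ in $J$. It is empty if this color does not occur in $J$.

\begin{definition}
A total order $\prec$ on $[a,b]$ is \emph{admissible} if $E_z:=\{s\mid s\preceq z\}$ is an interval for every $z$. In this case we put
\[
\ci(z):=E_z^{(i_z)},\qquad \F(\prec):=\{\ci(z)\mid z\in[a,b]\}.
\]
We denote by $z^\sharp$ the first position of color $i_z$ that comes after $z$ in the order $\prec$. If there is none, we put $z^\sharp=\infty$. We regard $\infty$ as the largest element for both $<$ and $\prec$.
\end{definition}

Admissible orders are another way to record the admissible chains of \cite{KKOP24a}, whose envelopes are the $E_z$. They also appear as permutations in \cite{GY17}. Note that $z$ is an end of $E_z$, since $E_z\setminus\{z\}$ is an interval.

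\begin{lemma}\label{lem:order}
Let $\prec$ be admissible, and let $\ci(z)=[x,y]$.
\begin{enumerate}[\rm(i)]
\item We have $z\in\{x,y\}$, and $s\preceq z$ for all $s\in[x,y]$.
\item If $s\prec z^\sharp$, then $x_-<s<y_+$.
\item We have $z^\sharp\in\{x_-,y_+\}$, and $z^\sharp=\infty$ if and only if $[x,y]$ is frozen. If $z^\sharp$ is finite, then $\ci(z^\sharp)$ is $[x_-,y]$ or $[x,y_+]$ accordingly.
\item If $s$ lies strictly between $z$ and $z^\sharp$ in the usual order, then $s\prec z^\sharp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) holds because $z$ is an end of $E_z\supset[x,y]$. The set $\{s\mid s\prec z^\sharp\}$ is an interval that contains $z$, and its positions of color $i_z$ are those of $[x,y]$. If $z^\sharp$ is finite, it is adjacent to this interval. Otherwise the interval is $[a,b]$. This gives (ii)--(iv).
\end{proof}

\subsection{Maximal commuting families}
The next statement is known \cite{KKOP24a,KK}. We include its short proof.

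\begin{proposition}\label{prop:families}
The maximal commuting families of boxes in $[a,b]$ are exactly the families $\F(\prec)$ with $\prec$ admissible.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:order}\,(i) and (ii), each $\F(\prec)$ is a commuting family with $b-a+1$ members. Hence it suffices to show that any commuting family $\mathcal G$ lies in some $\F(\prec)$. We use induction on $b-a$, the case $a=b$ being clear.

A box $[a,y]$ with $y_+\le b$ does not commute with a box $[x,b]$ with $x_-\ge a$. By symmetry we may assume that $\mathcal G$ has no box of the first kind. Then every member of $\mathcal G$ other than $[a,b]^{(i_a)}$ lies in $[a+1,b]$. Take an admissible order on $[a+1,b]$ whose family contains these members, and append $a$ as the last element.
\end{proof}

Let $\F=\F(\prec)$. The members of $\F$ of a given color form a chain under inclusion, and $z$ is the only position of that color which lies in $\ci(z)$ and in no smaller member of the chain. So $z$ is determined by $\F$ and the box $\ci(z)$. It is the \emph{effective end} of this box in the sense of \cite{KK}. Moreover, for $\ci(z)=[x,y]$ we have
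\begin{equation}\label{eq:next}
[x,y_+]\in\F\iff z^\sharp=y_+<\infty,\qquad [x_-,y]\in\F\iff z^\sharp=x_- .
\end{equation}

Suppose that $x<y$, that $x$ comes immediately after $y$ in $\prec$, and that $E_x=[x,y]$. Interchanging $x$ and $y$ gives another admissible order $\prec'$. We say that the two orders are related by a \emph{box move} on $[x,y]$. If $i_x\ne i_y$, then $\F(\prec')=\F(\prec)$. If $i_x=i_y$, then $\F(\prec')$ is obtained from $\F(\prec)$ by replacing $[x_+,y]$ with $[x,y_-]$.

\begin{lemma}\label{lem:connected}
Any two admissible orders are connected by box moves.
\end{lemma}

\begin{proof}
Suppose that $\prec$ is not the usual order. Let $x$ be the first element, for $\prec$, that is smaller than its immediate predecessor $y$. Then $E_x=[x,y]$, and the box move on $[x,y]$ lowers the number of inversions. Repeating this, we reach the usual order.
\end{proof}

\section{Exchange matrices}\label{sec:matrix}

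\subsection{The matrix of a maximal commuting family}
Let $(\sfc_{i,j})_{i,j\in I}$ be a generalized Cartan matrix, and let $d_i$ be positive integers with $d_i\sfc_{i,j}=d_j\sfc_{j,i}$. For a box $\ci$ of color $i$ we put $d_\ci=d_i$. Let $\F=\F(\prec)$, and let $\F_\ex$ be the set of its exchangeable members.

We recall the definition from \cite[\S3.2]{KK}. The matrix $(b_{\ci,\ci'})_{\ci,\ci'\in\F}$ satisfies $d_\ci b_{\ci,\ci'}=-d_{\ci'}b_{\ci',\ci}$, so it is determined by its positive entries. Let $\ci=[x,y]$ and $\ci'=[x',y']$ have effective ends $z$ and $u$. The positive entries are of two kinds. First, $b_{\ci,\ci'}=1$ if $\ci'=[x,y_-]$ or $\ci'=[x_-,y]$. Second, $b_{\ci,\ci'}=-\sfc_{i_z,i_u}$ if $\sfc_{i_z,i_u}<0$ and one of the following holds:
\begin{enumerate}[\rm(a)]
\item $[x,y_+]\in\F$, \ $z=x$, \ $x'_-<x<x'$, \ $y'<y_+<y'_+$;
\item $[x,y_+]\in\F$, \ $u=y'$, \ $x'_-<x$, \ $y<y'<y_+<y'_+$;
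\item $[x'_-,y']\in\F$, \ $u=y'$, \ $x_-<x'_-<x$, \ $y<y'<y_+$;
\item $[x'_-,y']\in\F$, \ $z=x$, \ $x_-<x'_-<x<x'$, \ $y'<y_+$.
\end{enumerate}
The restriction of this matrix to $\F\times\F_\ex$ is denoted by $\tB(\F)$.

By \eqref{eq:next}, one of (a)--(d) holds if and only if both of the following hold:
\begin{enumerate}
\item[(A)] $z=x<x'$, \ or \ $y<y'=u$;
\item[(B)] $x'_-<x$ and $y'<y_+$, and moreover $z^\sharp=y_+<y'_+$ or $x_-<x'_-=u^\sharp$.
\end{enumerate}
Indeed, (a)--(d) are the four ways to choose one alternative in (A) and one in (B).

\subsection{A closed formula}
For $z,u\in[a,b]$ such that $z^\sharp$ and $u^\sharp$ are not both $\infty$, put
\[
\kappa(z,u):=\tfrac12\bigl(\sgn(z-u)-\sgn(z-u^\sharp)-\sgn(z^\sharp-u)+\sgn(z^\sharp-u^\sharp)\bigr).
\]
Then $\kappa(u,z)=-\kappa(z,u)$. We can also write
\[
\kappa(z,u)=g_u(z)-g_u(z^\sharp),\qquad g_u(s):=\tfrac12\bigl(\sgn(s-u)-\sgn(s-u^\sharp)\bigr).
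\]
For $s\ne u,u^\sharp$, the number $g_u(s)$ is $1$ if $u<s<u^\sharp$, is $-1$ if $u^\sharp<s<u$, and is $0$ otherwise. So, when its four endpoints are distinct, $\kappa(z,u)$ is the intersection number of the oriented chords $z\to z^\sharp$ and $u\to u^\sharp$ of the circle $\mathbb R\cup\{\infty\}$.

\begin{proposition}\label{prop:formula}
If $\ci(z)$ and $\ci(u)$ are not both frozen, then
\[
b_{\ci(z),\ci(u)}=\sfc_{i_z,i_u}\,\kappa(z,u).
\]
\end{proposition}

\begin{proof}
Both sides become skew-symmetric after multiplication by $d_{i_z}$.

Suppose first that $i_z=i_u$. We may assume that $u\prec z$, so that $u^\sharp\preceq z\prec z^\sharp$. By Lemma~\ref{lem:order}\,(iv), $g_u(s)=0$ for $s\succ u^\sharp$. Hence $2\kappa(z,u)$ equals $\sgn(z-u)$ if $z=u^\sharp$, and equals $0$ otherwise. By Lemma~\ref{lem:order}\,(iii), this is the first rule in the definition.

Now let $i_z\ne i_u$, and write $\ci(z)=[x,y]$ and $\ci(u)=[x',y']$. We have $\kappa(z,u)\in\{0,\pm1\}$, so it suffices to show that $\kappa(z,u)=-1$ is equivalent to (A) and (B). The equality $\kappa(z,u)=-1$ means that $z,u,z^\sharp,u^\sharp$ occur in this cyclic order. The arrangement $u<z^\sharp<u^\sharp<z$ is impossible, since Lemma~\ref{lem:order}\,(iv) would give both $z^\sharp\prec u^\sharp$ and $u^\sharp\prec z^\sharp$. Three arrangements remain:
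\begin{equation}\label{eq:three}
z<u<z^\sharp<u^\sharp,\qquad u^\sharp<z<u<z^\sharp,\qquad z^\sharp<u^\sharp<z<u .
\end{equation}

Assume (A) and (B). Then $z<u$ by (A). If $z^\sharp=y_+<y'_+$, then $z<u<z^\sharp$, and $u^\sharp\in\{x'_-,y'_+\}$ lies outside $[z,z^\sharp]$. If $x_-<x'_-=u^\sharp$, then $u^\sharp<z<u$, and $z^\sharp\in\{x_-,y_+\}$ lies outside $[u^\sharp,u]$. In both cases we are in \eqref{eq:three}.

Conversely, assume that one of \eqref{eq:three} holds. In particular $z<u$. If $u\prec z$, then $E_z$ contains both boxes and $z$ is its left end, so $z=x<x'$. If $z\prec u$, we get $y<y'=u$ in the same way. This proves (A). For (B) we use Lemma~\ref{lem:order}.
\begin{itemize}
\item Let $z^\sharp\prec u^\sharp$. Then (iv) excludes the third arrangement, so $z<u<z^\sharp$. Hence $z^\sharp=y_+$ and $u\prec z^\sharp$. Applying (ii) to $y'\prec z^\sharp$ and to $x\prec y_+\prec u^\sharp$ gives $y'<y_+$, $x'_-<x$ and $y_+<y'_+$.
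\item Let $u^\sharp\prec z^\sharp$. Then (iv) excludes the first arrangement, so $u^\sharp<z<u$. Hence $u^\sharp=x'_-$ and $z\prec u^\sharp$. Applying (ii) to $x\prec u^\sharp$ and to $y'\prec x'_-\prec z^\sharp$ gives $x'_-<x$, $y'<y_+$ and $x_-<x'_-$.\qedhere
\end{itemize}
\end{proof}

Let $(e_s)_{s\in[a,b]}$ be the standard basis of $\Q^{[a,b]}$, and put $e_\infty=0$. Define a skew-symmetric form $\omega$, and a vector for each member of $\F$, by
\[
\omega(e_s,e_t):=\tfrac12\,d_{i_s}\sfc_{i_s,i_t}\sgn(s-t)\quad(s,t\in[a,b]),\qquad f_{\ci(z)}:=e_z-e_{z^\sharp}.
\]
If $z^\sharp$ or $u^\sharp$ is $\infty$, the two terms of $\kappa(z,u)$ that involve it cancel. Hence Proposition~\ref{prop:formula} says that
\begin{equation}\label{eq:gram}
d_\ci\,b_{\ci,\ci'}=\omega(f_\ci,f_{\ci'})\qquad\text{unless $\ci$ and $\ci'$ are both frozen.}
\end{equation}
The form $\omega$ does not depend on $\F$.

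\subsection{Box moves}
Recall that the mutation $\mu_k(\tB)=(b'_{j,l})$ of an exchange matrix $\tB=(b_{j,l})$ is given by $b'_{j,l}=-b_{j,l}$ if $k\in\{j,l\}$, and otherwise by
\[
b'_{j,l}=b_{j,l}+b_{j,k}[b_{k,l}]_++[-b_{j,k}]_+b_{k,l}.
\]

\begin{proposition}\label{prop:move}
Let $\F'$ be obtained from $\F$ by a box move on a box $[x,y]$ of color $i$, so that $k:=[x_+,y]$ is replaced with $[x,y_-]$.
\begin{enumerate}[\rm(i)]
\item The non-zero entries of the column $k$ of $\tB(\F)$ are $-1$ in the rows $[x,y]$ and $[x_+,y_-]$, and $-\sfc_{j,i}$ in the row $[x,y]^{(j)}$ for each $j$ with $\sfc_{j,i}<0$. Here empty intervals are discarded, and the other intervals belong to $\F$.
\item We have $\tB(\F')=\mu_k(\tB(\F))$, where $[x,y_-]$ takes over the label $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $k=\ci(y)$, $y^\sharp=x$ and $E_x=[x,y]$.

(i) The neighbors of $k$ in the chain of color $i$ are $[x,y]$ and, if it is non-empty, $[x_+,y_-]$. The first rule in the definition gives the entries in these rows. Let $i_z=j\ne i$. Since $E_x=[x,y]$, the chord $z\to z^\sharp$ cannot enter $[x,y]$ from outside. So $\kappa(z,y)=g_y(z)-g_y(z^\sharp)$ equals $-1$ if $z\in[x,y]$ and $z^\sharp\notin[x,y]$, and equals $0$ otherwise. The first case occurs exactly when $z$ is the last position of color $j$ in $E_x$ for $\prec$, and then $\ci(z)=[x,y]^{(j)}$.

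(ii) List the positions of color $i$ in the order $\prec$. The move changes this list from $\dots,p,y,x,r,\dots$ to $\dots,p,x,y,r,\dots$, where $p$ may be absent and $r$ may be $\infty$. Therefore the vectors change as follows:
\[
\begin{array}{lcl}
f_{[x_+,y_-]}=e_p-e_y&\longmapsto& e_p-e_x=f_{[x_+,y_-]}+f_k,\\[2pt]
f_k=e_y-e_x&\longmapsto& e_x-e_y=-f_k,\\[2pt]
f_{[x,y]}=e_x-e_r&\longmapsto& e_y-e_r=f_{[x,y]}+f_k .
\end{array}
\]
The other vectors do not change. By (i), the new vectors are thus $f'_k=-f_k$ and
\[
f'_\ci=f_\ci+[-b_{\ci,k}]_+f_k=f_\ci+[b_{k,\ci}]_+f_k\qquad(\ci\ne k).
\]
By \eqref{eq:gram}, the row $k$ and the column $k$ change sign. For $\ci,\ci'\ne k$ with $\ci'$ exchangeable, we get
\[
\omega(f'_\ci,f'_{\ci'})=d_\ci b_{\ci,\ci'}+d_\ci b_{\ci,k}[b_{k,\ci'}]_++d_k[-b_{\ci,k}]_+b_{k,\ci'} .
\]
Since $d_\ci=d_k$ whenever $b_{\ci,k}<0$, dividing by $d_\ci$ gives the mutation rule.
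\end{proof}

\subsection{Example}
In the example of type $C_3$ in \cite[\S3.3]{KK}, the chords form the three paths
\begin{align*}
\text{color }1:&\quad 18\to20\to11\to9\to4\to1\to\infty,\\
\text{color }2:&\quad 14\to17\to10\to3\to\infty,\\
\text{color }3:&\quad 15\to16\to13\to19\to12\to8\to7\to6\to5\to2\to\infty .
\end{align*}
The box $[14,17]$ has the chord $17\to10$, and $\sfc_{1,2}=\sfc_{3,2}=-1$. The chords $11\to9$, $13\to19$ and $12\to8$ leave the interval between $10$ and $17$. They give the entry $1$ in the rows $[11,20]$, $[13,16]$ and $[12,19]$ of the column $[14,17]$. The chords $20\to11$ and $19\to12$ enter the interval, and give $-1$ in the rows $[18,20]$ and $[13,19]$. This agrees with the matrix displayed there.

\section{Monoidal categorifications}\label{sec:cat}

\subsection{The categories and their R-matrices}\label{subsec:R}
We work in either of the two settings of \cite{KK}.

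\begin{enumerate}
\item[(QH)] Let $R$ be a quiver Hecke algebra of the symmetrizable Cartan matrix $(\sfc_{i,j})$, with $(\alpha_i,\alpha_j)=d_i\sfc_{i,j}$. Let $s_{i_1}\cdots s_{i_l}$ be a reduced expression, let $S_1,\dots,S_l$ be its cuspidal modules, and let $1\le a\le b\le l$. We use finite-dimensional graded $R$-modules, write $\otimes$ for the convolution product, and ignore grading shifts.
\item[(QA)] Let $U'_q(\mathfrak g)$ be a quantum affine algebra. Fix a duality datum arising from a Q-datum, with simply-laced Cartan matrix $(\sfc_{i,j})$ of finite type, and put $d_i=1$. Let $(i_s)_{s\in\Z}$ be the standard extension of a reduced expression of the longest element, and let $S_s$ be the affine cuspidal modules \cite{KKOP24a}. The finite interval $[a,b]$ is arbitrary.
\end{enumerate}

In both settings, $\cat$ is the monoidal category generated by $S_a,\dots,S_b$ under tensor products, subquotients and extensions. The product $\otimes$ is exact. The ring $K(\cat)$ is commutative, and the classes of the simple modules form a basis of it.

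Two simple modules \emph{commute} (strongly) if their tensor product is simple. A simple module is \emph{real} if it commutes with itself. In (QH), we call a real simple module \emph{$d$-affreal} if it has an affinization of degree $2d$. In (QA), we call every real simple module $1$-affreal. \emph{Affreal} means $d$-affreal for some $d$. If $M$ and $N$ are simple and one of them is affreal, we write $\La(M,N)$ for the degree of the R-matrix $M\otimes N\to N\otimes M$, and we put
\[
\de(M,N):=\tfrac12\bigl(\La(M,N)+\La(N,M)\bigr),\qquad M\hc N:=\hd(M\otimes N).
\]

We use the following standard facts. Here $M$ is $d$-affreal, and $N,N'$ are simple.
\begin{enumerate}
\item[(R1)] The modules $M\otimes N$ and $N\otimes M$ have simple heads, and the socle of each is isomorphic to the head of the other. The spaces $\Hom(M\otimes N,N\otimes M)$ and $\Hom(N\otimes M,M\otimes N)$ are one-dimensional. We have $\de(M,N)\in d\,\Z_{\ge0}$, and $\de(M,N)=0$ if and only if $M$ and $N$ commute.
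\item[(R2)] For every composition factor $S$ of $N\otimes N'$,
\[
\La(M,S)\le\La(M,N)+\La(M,N'),\qquad \La(S,M)\le\La(N,M)+\La(N',M).
\]
The two sides of the first inequality are congruent modulo $2d$.
\item[(R3)] If $S$ is a composition factor of the kernel of $M\otimes N\twoheadrightarrow M\hc N$, then
\[
\La(M,S)<\La(M,M\hc N)=\La(M,N).
\]
If $S$ is a composition factor of the kernel of $N\otimes M\twoheadrightarrow N\hc M$, then
\[
\La(S,M)<\La(N\hc M,M)=\La(N,M).
\]
\item[(R4)] Let $V_1,V_2,V_3$ be any modules. Let $X\subset V_1\otimes V_2$ and $Y\subset V_2\otimes V_3$ be submodules with $V_1\otimes Y\subset X\otimes V_3$. Then some submodule $W\subset V_2$ satisfies $Y\subset W\otimes V_3$ and $V_1\otimes W\subset X$. The same holds with the order of all tensor products reversed.
\end{enumerate}

For (R1)--(R3) in (QH), see \cite{KP18} and \cite[\S3]{KKOP21}, in particular Lemmas 3.11 and 3.17 there; they extend \cite[\S3.2 and Theorem 4.1.1]{KKKO18} from the symmetric case. For (QA), see \cite{KKKO15} and \cite[\S\S3--4]{KKOP20}. The congruence in (R2) holds because, modulo $2d$, $\La(M,N)$ agrees with $-(\wt M,\wt N)$ in (QH) and with $\La^\infty(M,N)$ in (QA), and these pairings are additive. The strict inequality in (R3) comes from the fact that the R-matrix of $M$ with $M\otimes N$ is the identity of $M$ tensored with the R-matrix of $M$ with $N$, so that it vanishes on the kernel in question. For (R4), see \cite[Lemmas 3.1 and 3.10]{KKKO15}.

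\begin{lemma}\label{lem:add}
Let $M$ be affreal and commute with the simple modules $N$ and $N'$. Then $M$ commutes with every composition factor $S$ of $N\otimes N'$, and $\La(M,S)=\La(M,N)+\La(M,N')$.
\end{lemma}

\begin{proof}
The inequalities in (R2) add up to $2\de(M,S)\le0$. By (R1), both are equalities and $\de(M,S)=0$.
\end{proof}

By induction, a tensor product of pairwise commuting simple modules is simple if all factors but at most one are affreal. Moreover, $\La(M,-)$ is additive on such a product if $M$ is affreal and commutes with every factor.

The next lemma is proved in \cite{KKKO15} for symmetric quiver Hecke algebras and for quantum affine algebras. We give a variant of that proof which covers all our cases.

\begin{lemma}\label{lem:inj}
If $M$ is affreal, then the maps $N\mapsto M\hc N$ and $N\mapsto N\hc M$ are injective on isomorphism classes of simple modules.
\end{lemma}

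\begin{proof}
We treat the first map; the second is its mirror image. Suppose that $N_1\not\simeq N_2$ and $M\hc N_1\simeq M\hc N_2\simeq L$. By (R1) there are epimorphisms $p_t\colon M\otimes N_t\to L$ and monomorphisms $\iota_t\colon L\to N_t\otimes M$ for $t=1,2$. Since $\Hom(M\otimes L,L\otimes M)$ is one-dimensional, there are scalars $(\lambda_1,\lambda_2)\ne(0,0)$ with
\[
\sum_{t=1,2}\lambda_t\,(p_t\otimes M)\circ(M\otimes\iota_t)=0 .
\]
Put $V=N_1\oplus N_2$. Let $X\subsetneq M\otimes V$ be the kernel of $(\lambda_1p_1,\lambda_2p_2)$, and let $Y\subset V\otimes M$ be the image of $(\iota_1,\iota_2)$. The relation above says that $M\otimes Y\subset X\otimes M$. By (R4), some $W\subset V$ satisfies $Y\subset W\otimes M$ and $M\otimes W\subset X$. The proper submodules of $V$ are $0$, $N_1$ and $N_2$, so the first inclusion forces $W=V$. This contradicts the second inclusion.
\end{proof}

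\subsection{The modules of $\ii$-boxes and the initial seed}\label{subsec:boxes}
For a box $\ci=[x,y]$, put
\[
M(\ci)=M[x,y]:=\hd(S_y\otimes S_{y_-}\otimes\cdots\otimes S_{x_+}\otimes S_x).
\]
To the empty interval we attach the unit object. For a maximal commuting family $\F$, let $[\F]=\{[M(\ci)]\}_{\ci\in\F}$. We quote three facts.

\begin{enumerate}
\item[(C1)] The module $M(\ci)$ is simple and $d_\ci$-affreal. If two boxes commute, then so do their modules.
\item[(C2)] (T-system) For a box $[x,y]$ of color $i$ with $x<y$, we have in $K(\cat)$
\[
\bigl[M[x_+,y]\bigr]\bigl[M[x,y_-]\bigr]=\bigl[M[x,y]\bigr]\bigl[M[x_+,y_-]\bigr]+\prod_{j\ne i}\bigl[M([x,y]^{(j)})\bigr]^{-\sfc_{j,i}} .
\]
\item[(C3)] Let $\F_0$ be the family of the usual order in (QH), and of the reversed order in (QA). Then $K(\cat)$ is the cluster algebra with initial seed $([\F_0],\tB(\F_0))$. Writing $M_j=M(j)$ for $j\in\F_0$, we have
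\begin{equation}\label{eq:compat}
\sum_m b_{m,k}\,\La(M_m,M_j)=2d_k\,\delta_{j,k}\qquad\text{for all $j$ and all exchangeable $k$.}
\end{equation}
\end{enumerate}

In (QH), see \cite[Theorem 3.26]{KKOP21} and \cite[Corollary 5.8]{KKOP24c} for (C1), \cite[Proposition 4.4]{KKOP24b} for (C2), and \cite[\S10.1]{GY17} and \cite[Theorem 7.3]{GY21} for (C3). The integer $\La$ records how the graded classes of two commuting modules $q$-commute, so \eqref{eq:compat} is the compatibility condition for the initial quantum seed. For $a>1$, the cluster structure is by definition transported from that of the word $(i_a,\dots,i_b)$ by Lusztig's braid symmetries, which preserve $q$-commutation relations. In (QA), see \cite[Theorems 4.21, 4.25, 7.20 and 8.1]{KKOP24a}; from the last two theorems we take only (C3).

Fact (C3) specifies the cluster structure to which the main theorem refers. Its matrix is the familiar one. For instance, the usual order has $z^\sharp=z_+$, and Proposition~\ref{prop:formula} gives the entry $-\sfc_{i_z,i_u}$ when $z<u<z_+<u_+$.

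\subsection{Mutations}
Let $\{M_j\}$ be a finite family of pairwise commuting affreal modules, and let $\tB=(b_{j,k})$ be an exchange matrix with skew-symmetrizer $(d_k)$. We call $(\{M_j\},\tB)$ a \emph{compatible seed} if $(\{[M_j]\},\tB)$ is a seed of $K(\cat)$ and \eqref{eq:compat} holds. For an exchangeable index $k$, we then have the simple modules
\[
M^\pm:=\bigotimes_j M_j^{\otimes[\pm b_{j,k}]_+}.
\]

\begin{lemma}\label{lem:compat}
Let $(\{M_j\},\tB)$ be a compatible seed. Let $M'_k$ be an affreal module that commutes with $M_j$ for all $j\ne k$ and satisfies $[M_k][M'_k]=[M^+]+[M^-]$. Then $(\{M_j\}_{j\ne k}\cup\{M'_k\},\mu_k(\tB))$ is a compatible seed.
\end{lemma}

\begin{proof}
It gives a seed of $K(\cat)$ by the definition of mutation. Since $M^+$ is a composition factor of $M_k\otimes M'_k$, Lemma~\ref{lem:add} gives
\[
\La(M_j,M'_k)=-\La(M_j,M_k)+\sum_m[b_{m,k}]_+\,\La(M_j,M_m)\qquad(j\ne k).
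\]
This is the Berenstein--Zelevinsky mutation of the skew-symmetric matrix $(\La(M_j,M_m))$. Together with $\mu_k(\tB)$, it again satisfies \eqref{eq:compat} by \cite[Proposition 3.4]{BZ05}.
\end{proof}

The following proposition produces all the exact sequences at once.

\begin{proposition}\label{prop:key}
Let $(\{M_j\},\tB)$ be a compatible seed, and let $k$ be an exchangeable index such that $M_k$ is $d_k$-affreal. Then the cluster variable obtained by mutation at $k$ is the class of a real simple module $L\in\cat$. This module commutes with $M_j$ for all $j\ne k$, satisfies $\de(M_k,L)=d_k$, and fits into an exact sequence
\[
0\to M^+\to M_k\otimes L\to M^-\to0 .
\]
\end{proposition}

\begin{proof}
Put $M=M_k$ and $d=d_k$. Let $\xi\in K(\cat)$ be the new cluster variable, so that $[M]\,\xi=[M^+]+[M^-]$. The modules $M^\pm$ commute with $M$, so $\La(M^\pm,M)=-\La(M,M^\pm)$. Hence \eqref{eq:compat} with $j=k$ gives
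\begin{equation}\label{eq:gap}
\La(M,M^-)-\La(M,M^+)=\La(M^+,M)-\La(M^-,M)=2d .
\end{equation}
In particular, $[M^+]$ and $[M^-]$ are distinct monomials. We first note that
\begin{equation}\label{eq:nodiv}
\text{$[M]$ divides no monomial in $\{[M_j]\}_{j\ne k}\cup\{\xi\}$ in the ring $K(\cat)$.}
\end{equation}
Indeed, by the Laurent phenomenon \cite{FZ02}, $K(\cat)$ lies in the Laurent polynomial ring of this cluster. In that ring $[M]=([M^+]+[M^-])/\xi$ is not a unit, whereas every monomial is.

\smallskip\noindent
\emph{Step 1: the head and the socle.}
Write $\xi=\sum_{N\in\Sigma}n_N[N]$, where $\Sigma$ is a finite set of pairwise non-isomorphic simple modules in $\cat$ and $n_N\in\Z\setminus\{0\}$. Let $m$ be the maximum of $\La(M,N)$ on $\Sigma$. By (R3),
\[
[M^+]+[M^-]=[M]\,\xi=\sum_{N\in\Sigma,\ \La(M,N)=m}n_N\,[M\hc N]\ +\ \eta ,
\]
where $\La(M,M\hc N)=m$ for each term of the sum, and $\eta$ is a combination of simple modules $S$ with $\La(M,S)<m$. By Lemma~\ref{lem:inj}, nothing cancels in the sum. Since $\La(M,M^+)<\La(M,M^-)$, the sum must be $[M^-]$. Hence some $L\in\Sigma$ satisfies
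\[
M\hc L\simeq M^-,\qquad \La(M,L)=\La(M,M^-).
\]
Now apply the same argument to $\La(-,M)$, for which $\La(M^-,M)<\La(M^+,M)$. It shows that $\La(N,M)\le\La(M^+,M)$ for all $N\in\Sigma$, and that equality implies $N\hc M\simeq M^+$. Taking $N=L$ and using \eqref{eq:gap}, we obtain
\[
2\de(M,L)=\La(M,L)+\La(L,M)\le\La(M,M^-)+\La(M^+,M)=2d .
\]
If $\de(M,L)=0$, then $M\otimes L\simeq M^-$, which contradicts \eqref{eq:nodiv}. Since $\de(M,L)\in d\,\Z_{\ge0}$, equality holds above. Thus $\de(M,L)=d$ and $L\hc M\simeq M^+$. By (R1), $M\otimes L$ has head $M^-$ and socle $M^+$.

\smallskip\noindent
\emph{Step 2: there is no third composition factor.}
Suppose that a simple module $S$ occurs in $[M][L]-[M^+]-[M^-]$. By (R3), we have $\La(M,S)<\La(M,L)$ and $\La(S,M)<\La(L,M)$. By (R2) and $\La(M,M)=0$, the two sides of the first inequality are congruent modulo $2d$. Hence $2\de(M,S)<2\de(M,L)-2d=0$, which is impossible. This gives the exact sequence. Since $K(\cat)$ is a domain, it also gives $[L]=\xi$.

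\smallskip\noindent
\emph{Step 3: commutation and reality.}
Let $X$ be one of the modules $M_j$ $(j\ne k)$ or $L$, and assume that $M^+\otimes X$ and $M^-\otimes X$ are simple. We claim that $L\otimes X$ is simple. We have
\[
[M]\,[L\otimes X]=[M^+\otimes X]+[M^-\otimes X],
\]
and the right-hand side has length two. If $L\otimes X$ is not simple, it therefore has exactly two composition factors, and one of them, say $U$, satisfies $[M][U]=[M^+][X]$. This contradicts \eqref{eq:nodiv} and proves the claim.

The claim applies to $X=M_j$ for $j\ne k$, so $L$ commutes with these modules. Then $M^\pm\otimes L$ are simple by Lemma~\ref{lem:add}. Hence the claim applies to $X=L$, and $L$ is real.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[{\cite[Theorem 5.20]{KK}}]\label{thm:main}
Assume {\rm(QH)} or {\rm(QA)}. Let $\F$ be a maximal commuting family of $\ii$-boxes in $[a,b]$, write $\tB(\F)=(b_{\ci',\ci})$, and let $\ci\in\F_\ex$.
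\begin{enumerate}[\rm(i)]
\item There are a simple module $\mu(\ci)\in\cat$ with $\de(M(\ci),\mu(\ci))=d_\ci$ and an exact sequence
\[
0\to\bigotimes_{b_{\ci',\ci}>0}M(\ci')^{\otimes b_{\ci',\ci}}\to M(\ci)\otimes\mu(\ci)\to\bigotimes_{b_{\ci',\ci}<0}M(\ci')^{\otimes(-b_{\ci',\ci})}\to0 .
\]
\item The pair $([\F],\tB(\F))$ is a seed of the cluster algebra $K(\cat)$.
\item The module $\mu(\ci)$ is real, and it commutes with $M(\ci')$ for every $\ci'\in\F\setminus\{\ci\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We show that $(\{M(\ci)\}_{\ci\in\F},\tB(\F))$ is a compatible seed for every $\F$. For $\F_0$ this is (C1) and (C3).

Let $\F$ and $\F'$ be as in Proposition~\ref{prop:move}. By part (i) of that proposition, the T-system (C2) reads
\[
\bigl[M[x_+,y]\bigr]\bigl[M[x,y_-]\bigr]=[M^-]+[M^+],
\]
where $M^\pm$ are formed from the column $k$ of $\tB(\F)$. By part (ii), the matrices $\tB(\F)$ and $\tB(\F')$ are mutations of each other at $k$, and passing from one to the other interchanges $M^+$ and $M^-$. In view of (C1), Lemma~\ref{lem:compat} applies in both directions. So $\F$ gives a compatible seed if and only if $\F'$ does.

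By Proposition~\ref{prop:families} and Lemma~\ref{lem:connected}, every $\F$ therefore gives a compatible seed. This proves (ii). Since $M(\ci)$ is $d_\ci$-affreal, Proposition~\ref{prop:key} gives (i) and (iii).
\end{proof}

\begin{remark}
If the quiver Hecke algebra is symmetric and $d_i=1$ for all $i$, then every real simple module is $1$-affreal. Proposition~\ref{prop:key} and Lemma~\ref{lem:compat} can then be iterated along any sequence of mutations. This recovers from (C3) the theorem of \cite{KKKO18} that cluster monomials are classes of real simple modules. In non-symmetric type, the iteration would need affinizations of the new modules. The existence of an affinization of $\mu(\ci)$ is conjectured in \cite{KK}, and our argument does not decide it.
\end{remark}

\begin{thebibliography}{KKOP24a}

\bibitem[BFZ05]{BFZ05} A. Berenstein, S. Fomin and A. Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. \textbf{126} (2005), 1--52.

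\bibitem[BZ05]{BZ05} A. Berenstein and A. Zelevinsky, \emph{Quantum cluster algebras}, Adv. Math. \textbf{195} (2005), 405--455.

\bibitem[Con24]{Con24} A. Contu, \emph{Solution of a problem in monoidal categorification by additive categorification}, arXiv:2404.18830.

\bibitem[CQW25]{CQW25} A. Contu, F. Qin and Q. Wei, \emph{From $\mathbf i$-boxes to signed words}, arXiv:2507.06182.

\bibitem[FG09]{FG09} V. Fock and A. Goncharov, \emph{Cluster ensembles, quantization and the dilogarithm}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 865--930.

\bibitem[FZ02]{FZ02} S. Fomin and A. Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

\bibitem[GY17]{GY17} K. Goodearl and M. Yakimov, \emph{Quantum cluster algebra structures on quantum nilpotent algebras}, Mem. Amer. Math. Soc. \textbf{247} (2017), no. 1169.

\bibitem[GY21]{GY21} K. Goodearl and M. Yakimov, \emph{Integral quantum cluster structures}, Duke Math. J. \textbf{170} (2021), 1137--1200.

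\bibitem[HL10]{HL10} D. Hernandez and B. Leclerc, \emph{Cluster algebras and quantum affine algebras}, Duke Math. J. \textbf{154} (2010), 265--341.

\bibitem[HJKP26]{HJKP26} J. Huh, W.-S. Jung, M. Kim and E. Park, \emph{A comparison of cluster algebra structures arising from $i$-boxes and Demazure weaves}, arXiv:2606.07493.

\bibitem[KKKO15]{KKKO15} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, \emph{Simplicity of heads and socles of tensor products}, Compos. Math. \textbf{151} (2015), 377--396.

\bibitem[KKKO18]{KKKO18} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, \emph{Monoidal categorification of cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018), 349--426.

\bibitem[KK19]{KK19} M. Kashiwara and M. Kim, \emph{Laurent phenomenon and simple modules of quiver Hecke algebras}, Compos. Math. \textbf{155} (2019), 2263--2295.

\bibitem[KK]{KK} M. Kashiwara and M. Kim, \emph{Exchange matrices of I-boxes}, arXiv:2409.14359, version of November 2025.

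\bibitem[KKOP20]{KKOP20} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{Monoidal categorification and quantum affine algebras}, Compos. Math. \textbf{156} (2020), 1039--1077.

\bibitem[KKOP21]{KKOP21} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{Localizations for quiver Hecke algebras}, Pure Appl. Math. Q. \textbf{17} (2021), 1465--1548.

\bibitem[KKOP24a]{KKOP24a} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{Monoidal categorification and quantum affine algebras II}, Invent. Math. \textbf{236} (2024), 837--924.

\bibitem[KKOP24b]{KKOP24b} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{Localizations for quiver Hecke algebras III}, Math. Ann. \textbf{390} (2024).

\bibitem[KKOP24c]{KKOP24c} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{Laurent family of simple modules over quiver Hecke algebras}, J. Lond. Math. Soc. \textbf{110} (2024).

\bibitem[KP18]{KP18} M. Kashiwara and E. Park, \emph{Affinizations and R-matrices for quiver Hecke algebras}, J. Eur. Math. Soc. \textbf{20} (2018), 1161--1193.

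\bibitem[LLM26]{LLM26} Z. Liu, J.-H. Lu and Y. Mi, \emph{Mutation matrices from Poisson CGL extensions}, arXiv:2607.07028.

\bibitem[PB26]{PB26} \emph{Pointed bases for infinite rank cluster algebras and monoidal categorifications}, preprint, arXiv:2612.22945.

\bibitem[Qin17]{Qin17} F. Qin, \emph{Triangular bases in quantum cluster algebras and monoidal categorification conjectures}, Duke Math. J. \textbf{166} (2017), 2337--2442.

\bibitem[SW21]{SW21} L. Shen and D. Weng, \emph{Cluster structures on double Bott--Samelson cells}, Forum Math. Sigma \textbf{9} (2021), e66.

\end{thebibliography}

\end{document}
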